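\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spf}{Spf}

\title[Reductions of quasi-canonical liftings at every height]{The endomorphism rings of the reductions of quasi-canonical liftings at every height}
\author{Claude}
\date{Autonomous unpublished manuscript}

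\begin{document}

\begin{abstract}
Gross and Keating calculated the endomorphism ring of a quasi-canonical lifting of height $2$ modulo each power of the maximal ideal. We give a closed formula for these rings at every height $h$, for the lifting attached to an arbitrary order in an arbitrary degree $h$ extension of a nonarchimedean local field. The formula comes from a lifting criterion which holds on every regular curve in Lubin--Tate space and takes the form of an integral over the Tate module. The same criterion extends Keating's formula in characteristic $p$ to arbitrary generic height, and determines the ramification filtration of the Morava stabilizer group on each closed height stratum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most endomorphisms of a formal group in characteristic $p$ lift only to finite order along a given deformation, and it is a classical problem to find that order. For quasi-canonical liftings, Gross and Keating solved the problem at height $2$ in the 1980s. In this paper we solve it at all heights and all primes, for the quasi-canonical lifting attached to any order. The results are Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. We first describe the problem, what was known about it, and where it arises.

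\subsection{History of the problem}\label{history}

Let $A$ be the ring of integers of a nonarchimedean local field, with uniformizer $\pi$ and residue field $\FF_q$ of characteristic $p$. Let $\G$ be a one-dimensional formal $A$-module of height $h\geq 2$ over $k=\overline{\FF}_q$. Its endomorphism ring is the maximal order $\OO_D$ of a central division algebra $D$ of invariant $1/h$. We write $S$ for a uniformizer of $\OO_D$.

Let $F$ be a deformation of $\G$ over a complete discrete valuation ring $V$, with uniformizer $t$ and valuation $v$, where $v(t)=1$. The rings $\End_n(F)=\End(F\otimes V/t^n)$ form a chain
\[ \OO_D=\End_1(F)\supseteq \End_2(F)\supseteq \End_3(F)\supseteq\cdots \]
with intersection $\End(F)$. The problem is to calculate this chain, or equivalently the numbers
\[ n_F(\gamma)=\sup\{n : \gamma\in\End_n(F)\},\qquad \gamma\in\OO_D. \]

The deformations of most arithmetic interest are those with complex multiplication. Let $K\subset D$ be a subfield of degree $h$ over the center, and let $\OO\subset K$ be an $A$-order. A \emph{quasi-canonical lifting} with order $\OO$ is a deformation with endomorphism ring $\OO$, over a ring $V$ in which $\pi\neq0$. Gross's construction, recalled in Section \ref{cm}, gives such a lifting $F_\OO$ whose Tate module is free over $\OO$. It is defined over the integers $V$ of the local ring class field, so that
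\begin{equation}\label{ramification}
 v(\pi)=[K^\times:\pi^{\ZZ}\OO^\times].
\end{equation}
If $\OO$ is Gorenstein, then up to base change the construction gives all quasi-canonical liftings with order $\OO$. This applies to every order generated by one element, and so to every order when $h=2$.

Here is an example at height $3$. Let $K$ be the unramified cubic extension of $\mathbb{Q}_2$, and let $\OO=\ZZ_2+4\OO_K$. The finite values of $n_{F_\OO}$ turn out to be
\begin{equation}\label{example}
1,\ 2,\ 4,\ 8,\ 12,\ 20,\ 40,\ 48,\ 68,\ 76,\ 96,\ 104,\ \dots.
\end{equation}
We derive this list in Appendix \ref{examples}.

The closest earlier results are the following.
\begin{itemize}
\item Gross \cite[Proposition 3.3]{Gross} proved that $\End_n(F_{\OO_K})=\OO_K+\pi_K^{n-1}\OO_D$ when $h=2$, where $\pi_K$ is a uniformizer of $K$.
\item Keating \cite[Theorem 5.1]{Keating} calculated $\End_n(F_\OO)$ for the nonmaximal orders when $h=2$. In the same paper he gave a formula, for every $h$, for the deformation over $k[[t]]$ along the curve of height $h-1$ in Lubin--Tate space. The height $2$ theory is expounded in \cite{Argos}.
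\item Yu \cite{Yu} studied quasi-canonical liftings of arbitrary height. Andreatta, Goren, Howard and Madapusi Pera \cite[Section 2]{AGHM} extended Gross's results to Lubin--Tate groups over arbitrary finite extensions of $\mathbb{Q}_p$. We claim no novelty for maximal orders.
\item For $h=2$ and odd $q$, Li \cite{Li} gave another proof of Keating's theorem, in which $n_{F_\OO}(\gamma)$ appears as an integral over $\OO^\times$. His proof uses intersection numbers of divisors on the Lubin--Tate surface.
\end{itemize}
To our knowledge the rings $\End_n(F_\OO)$ for general orders have not been calculated at any height $h>2$. At those heights a lifting is a curve in a space of dimension $h$. It is no longer a divisor, and the obstruction to lifting an endomorphism has $h-1$ components rather than one.

\subsection{Motivations for the problem}

The number $n_F(\gamma)$ is the length of the subscheme of $\Spf V$ on which $\gamma$ lifts. By Serre--Tate theory, such lengths measure congruences between points with complex multiplication. Gross's formula is a local input to the factorization of differences of singular moduli \cite{GZ}, and Keating's formula is a local input to the Gross--Keating calculation of intersections of modular correspondences \cite{GK}. Corollary \ref{intersection} gives an intersection length of this kind at every height.

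There is also a topological motivation. When $A=\ZZ_p$, the group $\OO_D^\times$ is the Morava stabilizer group, and the Lubin--Tate ring is the degree zero part of the coefficient ring of Morava $E$-theory. An automorphism of $\G$ lifts to an invariant quotient of this ring exactly when it acts trivially on that quotient. The lifting problem therefore asks which finite quotient of the group acts on a given truncation of the ring. The action on such truncations has been studied in \cite{DH}, \cite{Chai} and \cite{Kohlhaase}.

\subsection{The main results}

\begin{letteredtheorem}\label{thmA}
Let $\OO$ be any order in any degree $h$ subfield of $D$, and let $q^f$ be the cardinality of its residue field. Put
\[ c_j=[\OO:\OO\cap S^j\OO_D],\qquad
\nu_l=\frac{1}{1-q^{-f}}\left(1+\sum_{j=1}^{l}\frac{q^j-q^{j-1}}{c_j}\right). \]
Then, for every $n\geq1$,
\[ \End_n(F_\OO)=\OO+S^l\OO_D, \]
where $l$ is the least nonnegative integer with $\nu_l>n$.
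\end{letteredtheorem}

This is a case of Theorem \ref{cm theorem}, which calculates the homomorphisms modulo $t^n$ from $F_\OO$ to any isogenous deformation over $V$. Both follow from a criterion in which complex multiplication plays no part. It uses the following notions, which are explained in Section \ref{review}.
\begin{itemize}
\item A deformation $F$ is \emph{regular} if its classifying map from $\Spf V$ to Lubin--Tate space is a closed immersion. We will see that $F_\OO$ is regular.
\item The \emph{universal cover} $U$ of $\G$ is a vector space over $D$, equipped with a function $w\colon U\to(0,\infty]$ which measures closeness to zero.
\item The Tate module of each deformation $F$ embeds in $U$. We call its image $\Lambda_F$, and give it the Haar measure of total mass $1$.
\end{itemize}

\begin{letteredtheorem}\label{thmB}
Let $F$ and $F'$ be deformations over $V$, with $F$ regular. Let $\lambda\in\Lambda_F$ lie over a $\pi$-torsion point of $F$ of least valuation. Then $\gamma\in\OO_D$ lifts to a homomorphism $F\to F'$ modulo $t^n$ if and only if
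\[ \int_{\Lambda_{F'}}w(\gamma\lambda-\mu)\,d\mu>n. \]
\end{letteredtheorem}

For the last result, fix $0\leq g<h$ and put $d=\gcd(g,h)$.
\begin{itemize}
\item A deformation $F$ is \emph{transversal of generic height $g$} if the lowest term of $[\pi]_F(X)$ is a uniformizer times $X^{q^g}$. If $g\geq1$, then $V=k[[t]]$.
\item Let $R_g$ be the quotient of the Lubin--Tate ring which classifies deformations of height at least $g$, and let $\mathfrak n_g$ be its maximal ideal. Thus $R_0$ is the whole Lubin--Tate ring.
\item The \emph{depth} of $\gamma\in\OO_D\setminus A$ is the largest $l$ with $\gamma\in A+S^l\OO_D$. Write $\gamma=a+\gamma_0$, with $a\in A$ and $\gamma_0(X)=cX^{q^l}+\cdots$. We call $\gamma$ \emph{exceptional} if $h\mid l$ and $c\in\FF_{q^d}$. When $h\mid l$, the element $c$ is well defined modulo $\FF_q$ and does not lie in $\FF_q$. So there are no exceptional elements if $d=1$.
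\item For $l=hm+b$ with $0\leq b<h$, put
\[ N_g(l)=\sum_{i=0}^{m}q^{gi}+\left\lfloor\frac{q^{gm+b}-1}{q^{h-g}-1}\right\rfloor. \]
\end{itemize}

\begin{letteredtheorem}\label{thmC}
Let $\gamma\in\OO_D\setminus A$ have depth $l$.
\begin{enumerate}
\item If $\gamma$ is not exceptional, then $n_F(\gamma)=N_g(l)$ for every transversal deformation $F$ of generic height $g$.
\item If $\gamma$ is a unit, then the largest $n$ for which $\gamma$ acts trivially on $R_g/\mathfrak n_g^n$ is $N_g(l+1)$ if $\gamma$ is exceptional, and $N_g(l)$ otherwise.
\end{enumerate}
\end{letteredtheorem}

Keating's formula over $k[[t]]$ is the case $g=h-1$. For exceptional $\gamma$ the number $n_F(\gamma)$ can depend on $F$ (Remark \ref{dependence}), and it is given by Theorem \ref{thmB}.

The proof of Theorem \ref{thmB} has three steps.
\begin{enumerate}
\item Show that the integral is the valuation of the image of $\gamma\lambda$ in $F'$.
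\item Show that the obstruction to lifting $\gamma$ from $V/t^n$ to $V/t^{n+1}$, if nonzero, is represented by a power series whose lowest term has degree $q^j$ for some $j<h$.
\item Evaluate that series at the torsion point $\tau$ under $\lambda$, and conclude that the integral equals $n+q^jv(\tau)$. Regularity puts $q^jv(\tau)$ in $(0,1]$, so the integral determines $n$.
\end{enumerate}

One case is not covered exactly. At heights $h>2$, an order which is not Gorenstein also has quasi-canonical liftings whose Tate modules are not free. Theorem \ref{cm theorem} calculates the homomorphisms from $F_\OO$ to these liftings, but it determines their own rings $\End_n$ only up to bounded index (Remark \ref{nonprincipal}).

\subsection{Conventions}
\begin{itemize}
\item The ring $A$ may have characteristic $0$ or $p$, the prime $p$ may be $2$, and $K$ may be inseparable. Formal modules are one-dimensional, and homomorphisms are $A$-linear.
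\item We take $\G$ to be the reduction of the Lubin--Tate module with $[\pi](X)=\pi X+X^{q^h}$. It is defined over $\FF_q$, and we take $S(X)=X^q$, so that $S^h=\pi$.
\item The valuation of $D$ is written $\hgt$, with $\hgt S=1$, and $|\delta|=q^{-\hgt\delta}$. A nonzero $\gamma\in\OO_D$ has lowest term $cX^{q^{\hgt\gamma}}$ with $c\in\FF_{q^h}^\times$. See \cite[Proposition 1.7]{Drinfeld}.
\item The ring $V$ is a local $A$-algebra, with an $A$-linear identification of its residue field with $k$. A deformation over $V$ is a formal $A$-module law whose reduction is $\G$.
\item We write $C$ for a completed algebraic closure of the fraction field of $V$, and $\mm$ for the maximal ideal of $\OO_C$. Torsion points are taken in $\mm$. Note that $v(a-_Fb)=v(a-b)$ for $a,b\in\mm$.
\end{itemize}

\section{Review of deformations and the universal cover}\label{review}

Let $\breve A$ be the completion of the maximal unramified extension of $A$. By \cite{LT66} and \cite[Proposition 4.2]{Drinfeld}, deformations of $\G$, up to isomorphisms which reduce to the identity, are classified by $R_0=\breve A[[u_1,\dots,u_{h-1}]]$. Put $u_0=\pi$. The parameters can be chosen so that the universal deformation satisfies
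\begin{equation}\label{universal}
[\pi](X)\equiv u_iX^{q^i}\pmod{u_0,\dots,u_{i-1},\,X^{q^i+1}}\qquad(0\leq i<h).
\end{equation}
Then $R_g=R_0/(u_0,\dots,u_{g-1})$. The group $\OO_D^\times$ acts on $R_0$ and on each $R_g$. An element $\gamma$ of this group lifts to the deformation classified by $\phi\colon R_0\to B$ exactly when $\phi\circ\gamma=\phi$.

For deformations $F,F'$ over $V$, write $\Hom_n(F,F')$ for the module of homomorphisms over $V/t^n$. It embeds in $\OO_D$ by reduction. Indeed, if a homomorphism $\varphi$ vanishes modulo $t^m$, then $\varphi\circ[\pi]_F=[\pi]_{F'}\circ\varphi$ vanishes modulo $t^{m+1}$, and hence so does $\varphi$. It follows that $\bigcap_n\Hom_n(F,F')=\Hom(F,F')$.

\begin{lemma}\label{regular}
If $F$ is regular, the least valuation of a $\pi$-torsion point of $F$ is $1/(q^h-q^s)$ for some $0\leq s<h$. In particular it is at most $q^{1-h}$. If $F$ is not regular, every $\pi$-torsion point has valuation at least $2/(q^h-1)$, which exceeds all the numbers $1/(q^h-q^s)$.
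\end{lemma}

\begin{proof}
We may assume that $F$ is pulled back from the universal deformation. It is regular exactly when some $u_s$ maps to a uniformizer. Take the least such $s$. By \eqref{universal}, the coefficients of $[\pi]_F$ have valuation at least $2$ in degrees below $q^s$, and valuation $1$ in degree $q^s$. The first unit coefficient is in degree $q^h$. Since $2(q^h-q^s)\geq q^h$, the last segment of negative slope in the Newton polygon joins $(q^s,1)$ to $(q^h,0)$. This proves the first claim.

If $F$ is not regular, all coefficients in degrees below $q^h$ have valuation at least $2$. A root $\tau$ then satisfies $q^hv(\tau)\geq2+v(\tau)$.
\end{proof}

We now recall the universal cover. This construction is standard; see \cite{Fontaine} and \cite[Section 3.1]{SW}. Put
\[ U=\varprojlim_{[\pi]}\G(\mm/t\OO_C)=\bigl\{(x_0,x_1,\dots): x_i\in\mm/t\OO_C,\ x_{i+1}^{q^h}=x_i\bigr\}. \]
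The ring $\OO_D$ acts on each coordinate, and the left shift is inverse to $\pi$. So $U$ is a vector space over $D$.

A nonzero element of $\mm/t\OO_C$ has a well-defined valuation in $(0,1)$. For $x\neq0$ in $U$, put $w(x)=q^{hi}v(x_i)$, where $i$ is any index with $x_i\neq0$. Put $w(0)=\infty$. Then $x_i\neq0$ exactly when $w(x)<q^{hi}$. By looking at coordinates of large index we get
\begin{equation}\label{w}
 w(x+y)\geq\min\{w(x),w(y)\},\qquad w(\delta x)=|\delta|^{-1}w(x)\quad(\delta\in D^\times).
\end{equation}

Let $F$ be a deformation. Since $[\pi]_F(c)\equiv c^{q^h}$ modulo $tc$ for $c\in\mm$, we have
\begin{equation}\label{contraction}
 v([\pi]_F(c))\geq v(c)+1\quad\text{whenever } v(c)\geq1.
\end{equation}
Hence, for $x\in U$ and lifts $\hat x_i\in\mm$ of its coordinates, the limit
\[ \ell_F(x)=\lim_{i\to\infty}[\pi^i]_F(\hat x_i) \]
exists and does not depend on the lifts. The map $\ell_F\colon U\to F(\mm)$ is therefore $A$-linear, and $\ell_F(\pi^{-i}x)$ reduces to $x_i$ modulo $t$. Conversely, if $(y_i)$ is a sequence in $\mm$ with $[\pi]_F(y_{i+1})=y_i$, and $x$ is its reduction, then $\ell_F(\pi^{-i}x)=y_i$.

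Thus reduction identifies the Tate module of $F$ with
\[ \Lambda_F=\ker\ell_F. \]
It is a free $A$-module of rank at most $h$, and the rank is $h$ if $\pi\neq0$ in $V$. The map $\mu\mapsto\ell_F(\pi^{-i}\mu)$ sends $\Lambda_F$ onto the group of $\pi^i$-torsion points, because $[\pi]_F$ is surjective on $\mm$. We say that $\mu$ \emph{lies over} the point $\ell_F(\pi^{-1}\mu)$. By Lemma \ref{regular} that point has valuation greater than $q^{-h}$, so
\begin{equation}\label{lower}
 w(\mu)>1\quad\text{for all }\mu\in\Lambda_F.
\end{equation}

\section{From valuations to integrals over the Tate module}

The following identity is an analogue of Jensen's formula for the map $\ell_F$.

\begin{proposition}\label{jensen}
For every deformation $F$ and every $x\in U$,
\[ v(\ell_F(x))=\int_{\Lambda_F}w(x-\mu)\,d\mu. \]
\end{proposition}

\begin{proof}
Suppose first that $x\in\Lambda_F$. We must show that $\int w(\mu)\,d\mu=\infty$, which is clear if $\Lambda_F=0$. Otherwise the set $\pi^i\Lambda_F\setminus\pi^{i+1}\Lambda_F$ has measure at least $q^{-hi}/2$, and $w>q^{hi}$ on it by \eqref{w} and \eqref{lower}. So the integral diverges.

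Now let $x\notin\Lambda_F$. By \eqref{w} and \eqref{lower}, the function $\mu\mapsto w(x-\mu)$ is finite and locally constant on the compact group $\Lambda_F$. Choose $i$ so that this function is everywhere less than $q^{hi}$, and put $y=\ell_F(\pi^{-i}x)$.

The series $[\pi^i]_F$ has Weierstrass degree $q^{hi}$. Its roots all have the same multiplicity, since it is invariant under translation by any of them. By Weierstrass preparation, $v([\pi^i]_F(y))$ is $q^{hi}$ times the average of $v(y-a)$ over the $\pi^i$-torsion points $a$. Hence
\[ v(\ell_F(x))=\int_{\Lambda_F}q^{hi}\,v\bigl(\ell_F(\pi^{-i}(x-\mu))\bigr)\,d\mu. \]
The point $\ell_F(\pi^{-i}(x-\mu))$ reduces to the coordinate $(x-\mu)_i$, which is nonzero by the choice of $i$. So the integrand is $w(x-\mu)$.
\end{proof}

\section{The lifting criterion}

Fix deformations $F,F'$ over $V$, an integer $n\geq1$, and $\gamma\in\Hom_n(F,F')$. Choose $\varphi\in XV[[X]]$ which reduces to $\gamma$ and is a homomorphism modulo $t^n$. Its failure to be a homomorphism is measured by
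\begin{align*}
 \Gamma(X,Y)&=\varphi(X+_FY)-_{F'}\varphi(X)-_{F'}\varphi(Y),\\
 \Delta_a(X)&=\varphi([a]_F(X))-_{F'}[a]_{F'}(\varphi(X))\qquad(a\in A).
\end{align*}
These series are divisible by $t^n$. A bar will denote division by $t^n$ followed by reduction modulo $t$. We write $\Delta$ for $\Delta_\pi$. The next lemma is a form of the obstruction theory of \cite{LT66} and \cite{Drinfeld}, which also underlies the proofs of Gross and Keating.

\begin{lemma}\label{obstruction}
If $\overline\Delta\equiv0$ modulo $X^{q^h}$, then $\gamma\in\Hom_{n+1}(F,F')$. Otherwise the lowest term of $\overline\Delta$ has degree $q^j$ for some $0\leq j<h$.
\end{lemma}

\begin{proof}
Put $Q=q^h$. Expanding the definitions gives
\begin{align*}
\Delta(X+_FY)-_{F'}\Delta(X)-_{F'}\Delta(Y)&=\Gamma([\pi]_FX,[\pi]_FY)-_{F'}[\pi]_{F'}\Gamma(X,Y),\\
\Delta([a]_FX)-_{F'}[a]_{F'}\Delta(X)&=\Delta_a([\pi]_FX)-_{F'}[\pi]_{F'}\Delta_a(X).
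\end{align*}
On multiples of $t^n$, taken modulo $t^{n+1}$, the law $F'$ is addition and $[a]_{F'}$ is multiplication by the residue $a_0\in\FF_q$ of $a$. Therefore
\begin{align}
\overline\Delta(X+_\G Y)-\overline\Delta(X)-\overline\Delta(Y)&=\overline\Gamma(X^Q,Y^Q),\label{cocycle1}\\
\overline\Delta([a]_\G X)-a_0\overline\Delta(X)&=\overline\Delta_a(X^Q).\label{cocycle2}
\end{align}

Suppose that the lowest term of $\overline\Delta$ has degree $m<Q$. The terms of degree $m$ in \eqref{cocycle1} give $(X+Y)^m=X^m+Y^m$, so $m$ is a power of $p$. Those in \eqref{cocycle2} give $a_0^m=a_0$ for all $a_0\in\FF_q$, so $m$ is a power of $q$.

Suppose instead that $X^Q$ divides $\overline\Delta$. Since $\overline\Gamma(X,0)=0$, equation \eqref{cocycle1} gives $\overline\Delta(X+_\G Y)\equiv\overline\Delta(X)$ modulo $Y^Q$. Substitute $Y=(X+Z)-_\G X$, which is a multiple of $Z$. We get
\[ \overline\Delta(X+Z)\equiv\overline\Delta(X)\pmod{Z^Q}. \]
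So if $X^m$ occurs in $\overline\Delta$, then $p$ divides $\binom mi$ for $0<i<Q$. But $p$ does not divide $\binom mi$ when $i$ is the largest power of $p$ dividing $m$. Hence $Q\mid m$.

We can thus choose $b\in XV[[X]]$ such that $b(X^Q)$ reduces to $\overline\Delta$. Replacing $\varphi$ by $\varphi-_{F'}t^nb$ makes $\overline\Delta$ zero. For this new series, \eqref{cocycle1} and \eqref{cocycle2} show that $\overline\Gamma$ and all $\overline\Delta_a$ vanish. So it is a homomorphism modulo $t^{n+1}$.
\end{proof}

Now suppose that $\lambda\in\Lambda_F$ lies over a $\pi$-torsion point $\tau$ with
\begin{equation}\label{small}
 v(\tau)\leq q^{1-h}.
\end{equation}
For any $\delta\in\OO_D$, put
\begin{equation}\label{nu}
 \nu(\delta)=v\bigl(\ell_{F'}(\delta\lambda)\bigr)=\int_{\Lambda_{F'}}w(\delta\lambda-\mu)\,d\mu.
\end{equation}
The point $\ell_{F'}(\delta\lambda)$ is formed in the same way as a Serre--Tate parameter in the ordinary case \cite{Katz}.

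\begin{proposition}\label{evaluate}
With $\gamma$, $n$ and $\varphi$ as above, we have $\nu(\gamma)>n$. If the lowest term of $\overline\Delta$ has degree $q^j$ with $j<h$, then
\[ \nu(\gamma)=n+q^jv(\tau)\leq n+1. \]
\end{proposition}

\begin{proof}
Put $\tau_i=\ell_F(\pi^{-i}\lambda)$, so that $\tau_0=0$, $\tau_1=\tau$ and $[\pi]_F(\tau_{i+1})=\tau_i$. Then
\[ [\pi^i]_{F'}\bigl(\Delta(\tau_{i+1})\bigr)=[\pi^i]_{F'}(\varphi(\tau_i))-_{F'}[\pi^{i+1}]_{F'}(\varphi(\tau_{i+1})). \]
The point $\varphi(\tau_i)$ lifts the coordinate $(\gamma\lambda)_i$, so $[\pi^i]_{F'}(\varphi(\tau_i))$ converges to $\ell_{F'}(\gamma\lambda)$. Summing over $i$ in the group $F'(\mm)$ gives
\begin{equation}\label{telescope}
 \ell_{F'}(-\gamma\lambda)=\Delta(\tau)+_{F'}[\pi]_{F'}(\Delta(\tau_2))+_{F'}[\pi^2]_{F'}(\Delta(\tau_3))+_{F'}\cdots.
\end{equation}
As $\Delta\in t^nXV[[X]]$, each $\Delta(\tau_i)$ has valuation greater than $n$. By \eqref{contraction}, every term of \eqref{telescope} after the first has valuation greater than $n+1$, and the terms tend to zero. In particular $\nu(\gamma)>n$.

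Suppose that the lowest term of $\overline\Delta$ has degree $q^j<q^h$, and evaluate $t^{-n}\Delta$ at $\tau$. The term of degree $q^j$ has valuation $q^jv(\tau)$, which is at most $1$ by \eqref{small}. The terms of lower degree have valuation greater than $1$, and the terms of higher degree have valuation greater than $q^jv(\tau)$. So $v(\Delta(\tau))=n+q^jv(\tau)\leq n+1$, and this term determines the valuation of \eqref{telescope}.
\end{proof}

\begin{theorem}\label{criterion}
Let $F,F'$ be deformations over $V$, and let $\lambda\in\Lambda_F$ satisfy \eqref{small}. Then for all $n\geq1$,
\[ \Hom_n(F,F')=\{\gamma\in\OO_D:\nu(\gamma)>n\}. \]
\end{theorem}

\begin{proof}
If $\gamma\in\Hom_n(F,F')$, then $\nu(\gamma)>n$ by Proposition \ref{evaluate}. If not, there is a largest $m$ with $\gamma\in\Hom_m(F,F')$, and $1\leq m<n$. Lemma \ref{obstruction} and Proposition \ref{evaluate}, applied with $m$ in place of $n$, give $\nu(\gamma)\leq m+1\leq n$.
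\end{proof}

Together with Lemma \ref{regular}, this proves Theorem \ref{thmB}. For $F'=F$ it says that
\begin{equation}\label{ceiling}
 n_F(\gamma)=\lceil\nu(\gamma)\rceil-1.
\end{equation}

\section{The closed formula for quasi-canonical liftings}\label{cm}

We begin by recalling the construction of $F_\OO$, which is the same at every height as in \cite{Gross}. Let $\breve K$ be the completed maximal unramified extension of $K$, and let $L$ be a Lubin--Tate formal $\OO_K$-module over its ring of integers. The Tate module of $L$ is free over $\OO_K$ on a generator $z$. The torsion points generate a totally ramified extension of $\breve K$ with Galois group $\OO_K^\times$, which acts on the Tate module by multiplication \cite{LT65}. Let $V$ be the ring of integers in the fixed field of $\OO^\times$. Then \eqref{ramification} holds.

Choose $s$ with $\pi^s\OO_K\subseteq\OO$. The finite subgroup $H=\pi^{-s}\OO z/\OO_Kz$ of $L$ is stable under $\OO$. So the quotient $F_\OO=L/H$ (see \cite{Lubin} and \cite[Section 4]{Drinfeld}) is defined over $V$ and carries an action of $\OO$. Its Tate module is $\pi^{-s}\OO z$, which is free over $\OO$.

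The reduction of $F_\OO$ has height $h$, so after a change of coordinate it equals $\G$. The action of $\OO$ then gives an embedding $K\to D$, which is conjugate to the given one by the Skolem--Noether theorem. A further change of coordinate conjugates this embedding by any element of $\OO_D^\times$. Composing the identification of the residue field with the $q$th power map conjugates it by $S$. Since $D^\times=\OO_D^\times S^{\ZZ}$, we can and do arrange that it is the given embedding.

\begin{remark}
Let $F$ be any quasi-canonical lifting with order $\OO$. After a finite base change it is isogenous to a formal module whose Tate module is stable under $\OO_K$. On the latter, each element of $\pi^s\OO_K$ kills the $\pi^s$-torsion and so is divisible by $\pi^s$. It is thus a formal $\OO_K$-module of height one, and hence is isomorphic to a base change of $L$. It follows that $F$ comes from the construction above if its Tate module is free over $\OO$. This is automatic for Gorenstein $\OO$, since a fractional ideal with multiplier ring $\OO$ is then principal \cite{Bass}.
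\end{remark}

Write $\Lambda_{F_\OO}=\OO x$, and let $q^f$ be the cardinality of the residue field of $\OO$.

\begin{proposition}\label{normalization}
We have $w(x)=1/(1-q^{-f})$, and $x$ lies over a torsion point of valuation $1/(q^h-q^{h-f})$. In particular $x$ satisfies \eqref{small}, and $F_\OO$ is regular.
\end{proposition}

\begin{proof}
Let $dy$ be the Haar measure on $K$ which gives $\OO$ mass $1$. Since $|\pi|=q^{-h}$, the restriction of $|\cdot|$ to $K$ is the normalized absolute value. So $d^\times y=dy/|y|$ is a Haar measure on $K^\times$, and it gives $\OO^\times$ mass $1-q^{-f}$.

The nonzero $\pi$-torsion points are the points $\tau_a=\ell_{F_\OO}(\pi^{-1}ax)$, for $a$ ranging over the nonzero classes of $\OO/\pi\OO$. By Proposition \ref{jensen} and \eqref{w},
\begin{equation}\label{torsion}
 v(\tau_a)=w(x)\int_\OO|\pi^{-1}a-y|^{-1}\,dy=w(x)\int_{a+\pi\OO}d^\times y.
\end{equation}
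These $q^h-1$ points are the roots of $[\pi](X)/X$, which has constant term $\pi$ and Weierstrass degree $q^h-1$. Their valuations therefore add up to $v(\pi)$. The set $\OO\setminus\pi\OO$ is a fundamental domain for $\pi^{\ZZ}$ in $K^\times$, so
\[ v(\pi)=w(x)\int_{\OO\setminus\pi\OO}d^\times y=w(x)\,[K^\times:\pi^{\ZZ}\OO^\times]\,(1-q^{-f}). \]
Comparing with \eqref{ramification} gives $w(x)$. Taking $a=1$ in \eqref{torsion} gives the valuation $q^{-h}w(x)=1/(q^h-q^{h-f})$. Regularity follows from Lemma \ref{regular}.
\end{proof}

\begin{theorem}\label{cm theorem}
Let $F'$ be a deformation over $V$ such that $M=\Hom(F_\OO,F')\subset\OO_D$ is nonzero. Put
\[ c_j=[M:M\cap S^j\OO_D],\qquad
\nu_l=\frac{1}{1-q^{-f}}\left(1+\sum_{j=1}^{l}\frac{q^j-q^{j-1}}{c_j}\right). \]
Then $\Hom_n(F_\OO,F')=M+S^l\OO_D$, where $l\geq0$ is least with $\nu_l>n$. If $F'=F_\OO$, then $M=\OO$.
\end{theorem}

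\begin{proof}
We first identify $\Lambda_{F'}$. A nonzero $\delta\in M$ maps $\OO x$ into $\Lambda_{F'}$, and both have rank $h$. So $\Lambda_{F'}=M'x$ for a lattice $M'$ in $\delta K$. Since $w(x)\leq2\leq q$, an element of $D$ outside $\OO_D$ sends $x$ to a vector with $w\leq1$. By \eqref{lower}, it follows that $M'\subset\OO_D$.

Apply Theorem \ref{criterion} with $\lambda=x$. An element $\gamma\in\OO_D$ lies in $M$ exactly when $\nu(\gamma)=\infty$, that is, when $\gamma x\in\Lambda_{F'}$. Hence $M=M'$, which also proves the last assertion. Now \eqref{nu}, \eqref{w} and Proposition \ref{normalization} give
\begin{equation}\label{cm integral}
 \nu(\gamma)=\frac{1}{1-q^{-f}}\int_M|\gamma-\mu|^{-1}\,d\mu,
\end{equation}
where $M$ has mass $1$.

Let $\gamma\notin M$, and let $l$ be the largest integer with $\gamma\in M+S^l\OO_D$. The set of $\mu\in M$ with $\hgt(\gamma-\mu)\geq j$ is empty for $j>l$. For $j\leq l$ it is a coset of $M\cap S^j\OO_D$, and so has measure $1/c_j$. Summing over these level sets in \eqref{cm integral} gives $\nu(\gamma)=\nu_l$.

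The sequence $\nu_l$ is strictly increasing. It is unbounded, because $c_j\leq q^{h\lceil j/h\rceil}<q^{j+h}$. The result now follows from Theorem \ref{criterion}.
\end{proof}

This proves Theorem \ref{thmA}. When the residue field of $\OO$ is $\FF_q$, as it is for $\OO=A+\pi^s\OO_K$ with $s\geq1$, no rounding is needed. In that case Li's height $2$ integral \cite{Li} gives the answer at every height.

\begin{corollary}\label{f=1}
Suppose that $f=1$. If $\gamma$ lies in $\OO+S^l\OO_D$ but not in $\OO+S^{l+1}\OO_D$, then
\[ n_{F_\OO}(\gamma)=1+\sum_{j=1}^{l}\frac{q^j}{c_j}. \]
If $\gamma$ is also a unit, this is the average of $|\gamma-\mu|^{-1}$ over $\mu\in\OO^\times$.
\end{corollary}

\begin{proof}
Let $f_K$ be the residue degree of $K$, so that $\hgt(K^\times)=f_K\ZZ$. We have $c_1=q$. For $i\geq1$ the ratio $c_{i+1}/c_i$ divides $q^{f_K}$ if $f_K\mid i$, and is $1$ otherwise. So $c_j$ divides $q^j$. Since
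\[ \nu_l=\frac1{q-1}+1+\sum_{j=1}^l\frac{q^j}{c_j}, \]
the first claim follows from \eqref{ceiling}. If $\gamma$ is a unit, the maximal ideal of $\OO$ contributes exactly $1/(q-1)$ to \eqref{cm integral}, which gives the second claim.
\end{proof}

By Proposition \ref{normalization}, $F_\OO$ defines a closed subscheme $Z_\OO\cong\Spf V$ of Lubin--Tate space.

\begin{corollary}\label{intersection}
Let $K'\subset D$ be a subfield of degree $h$ with $\OO_{K'}\neq\OO$, and let $l$ be the largest integer with $\OO_{K'}\subset\OO+S^l\OO_D$. Then $Z_\OO\cap Z_{\OO_{K'}}$ has length $\lceil\nu_l\rceil-1$, with $\nu_l$ as in Theorem \ref{thmA}.
\end{corollary}

\begin{proof}
A formal $\OO_{K'}$-module of height one has a unique deformation over each complete local $\breve\OO_{K'}$-algebra with residue field $k$ \cite[Proposition 4.2]{Drinfeld}. So $Z_{\OO_{K'}}$ is the locus on which all of $\OO_{K'}$ lifts. The length in question is therefore the minimum of $n_{F_\OO}$ on $\OO_{K'}$.
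\end{proof}

\begin{remark}\label{nonprincipal}
Replacing $\OO$ by any fractional ideal in the definition of $H$ gives a lifting $F'$ over $V$, and Theorem \ref{cm theorem} applies to it. That theorem makes the module
\[ H_n=\{\gamma\in\OO_D:\gamma M\subseteq\Hom_n(F_\OO,F')\} \]
explicit. Choose $e$ such that $[\pi^e]_{F'}$ factors through $F_\OO$. Composing homomorphisms gives $\pi^eH_n\subseteq\End_n(F')\subseteq H_n$ for all $n$. We do not have an exact formula for $\End_n(F')$ when the Tate module of $F'$ is not free over $\End(F')$.
\end{remark}

\section{The closed formula for transversal deformations}\label{transversal}

Let $F$ be transversal of generic height $g$, take $F'=F$, and put $r=h-g$. Write $[\pi]_F(X)=\varpi X^{q^g}+\cdots$ with $v(\varpi)=1$.

Every root of $[\pi]_F$ has multiplicity $q^g$, so there are $q^r$ roots and $\Lambda_F$ has rank $r$. By the Newton polygon, each nonzero root $\tau$ has valuation $1/(q^h-q^g)<1$, and $\tau^{q^h-q^g}/\varpi$ has residue $-1$. Thus the ratio of two nonzero roots has residue in $\FF_{q^r}^\times$. The difference of two distinct roots also has valuation $1/(q^h-q^g)$. So for fixed $\tau$, the residue of $\tau'/\tau$ runs once through $\FF_{q^r}^\times$ as $\tau'$ runs through the nonzero roots.

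Put $w_0=1/(1-q^{-r})$. Then $w=q^{hi}w_0$ on $\pi^i\Lambda_F\setminus\pi^{i+1}\Lambda_F$. Fix $\lambda\in\Lambda_F\setminus\pi\Lambda_F$; it satisfies \eqref{small}. For $\beta\in\OO_D^\times$ with linear coefficient $c$, and $\mu\in\Lambda_F\setminus\pi\Lambda_F$, we have $w(\beta\lambda-\mu)>w_0$ exactly when the ratio of the torsion points under $\mu$ and $\lambda$ has residue $c$. This is read off from the coordinates of index $1$. As $\FF_{q^r}\cap\FF_{q^h}=\FF_{q^d}$, we conclude:
\begin{equation}\label{cancellation}
 w(\beta\lambda-\mu)>w_0\text{ for some }\mu\in\Lambda_F\quad\Longleftrightarrow\quad c\in\FF_{q^d}.
\end{equation}

\begin{theorem}\label{transversal theorem}
If $\gamma$ has depth $l=hm+b$, with $0\leq b<h$, and is not exceptional, then
\[ \nu(\gamma)=\sum_{i=0}^mq^{gi}+\frac{q^{gm+b}}{q^r-1}\qquad\text{and}\qquad n_F(\gamma)=N_g(l). \]
\end{theorem}

\begin{proof}
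Subtracting an element of $A$ from $\gamma$ does not change $\nu(\gamma)$, so assume that $\hgt\gamma=l$. We claim that
\[ w(\gamma\lambda-\mu)=\min\{q^lw_0,\,w(\mu)\}\quad\text{for all }\mu\in\Lambda_F. \]
This follows from \eqref{w} unless $w(\mu)=q^lw_0$. In that case $l=hm$, and it follows from \eqref{cancellation} after dividing by $\pi^m$. Therefore
\[ \nu(\gamma)=w_0\left(\sum_{i=0}^m(1-q^{-r})\,q^{-ri}q^{hi}+q^{-r(m+1)}q^l\right), \]
which is the stated value. The formula for $n_F(\gamma)$ follows from \eqref{ceiling}, since $\lceil a/a'\rceil-1=\lfloor(a-1)/a'\rfloor$ for positive integers $a,a'$.
\end{proof}

This proves part (1) of Theorem \ref{thmC}. We also note that $v([\pi]_F(y))=1+q^gv(y)$ whenever $v(y)>1$. Since $\nu>1$ on $\OO_D$, this gives
\begin{equation}\label{recursion}
 \nu(\pi\gamma)=1+q^g\nu(\gamma)\quad\text{for all }\gamma\in\OO_D.
\end{equation}

\section{The action of the Morava stabilizer group on the height strata}

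For $\gamma\in\OO_D^\times\setminus A$, let $i_g(\gamma)$ be the supremum of the $n$ for which $\gamma$ acts trivially on $R_g/\mathfrak n_g^n$. The next theorem is part (2) of Theorem \ref{thmC}.

\begin{theorem}\label{stabilizer}
If $\gamma$ has depth $l$, then $i_g(\gamma)=N_g(l+1)$ if $\gamma$ is exceptional, and $i_g(\gamma)=N_g(l)$ otherwise.
\end{theorem}

\begin{proof}
Let $V=\breve A$ and $t=\pi$ if $g=0$, and let $V=k[[t]]$ if $g\geq1$. By a \emph{line} we mean the deformation given by $u_g\mapsto t$ and $u_i\mapsto a_it$ for $i>g$, where $a_i\in\breve A$. Lines are transversal, by \eqref{universal}.

The number $i_g(\gamma)$ is the least $\mathfrak n_g$-adic order of the elements $\gamma u_i-u_i$. For a line $F$, the number $n_F(\gamma)$ is the least valuation of their images in $V$. The associated graded ring of $R_g$ is $k[u_g,\dots,u_{h-1}]$, and a nonzero form in it is nonzero at some point with $u_g=1$. Hence $i_g(\gamma)$ is the minimum of $n_F(\gamma)$ over all lines. If $\gamma$ is not exceptional, Theorem \ref{transversal theorem} finishes the proof.

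Let $\gamma$ be exceptional. Then $r\geq d\geq2$, and $\gamma\in A+\pi^m\beta$, where $l=hm$ and $\beta$ is a unit with linear coefficient $c\in\FF_{q^d}\setminus\FF_q$. We claim that
\begin{equation}\label{claim}
 \min_{\text{lines}}\nu(\beta)=1+\frac{q}{q^r-1}.
\end{equation}
The right side is $\nu(S)$, on every line. So \eqref{claim} and \eqref{recursion} show that the minimum of $\nu(\gamma)$ is $\nu(\pi^mS)$. As $\pi^mS$ has depth $l+1$ and is not exceptional, this proves the theorem.

For the lower bound in \eqref{claim}, note that each series $\Delta$ is divisible by $X^{q^g}$. By Lemma \ref{obstruction} and Proposition \ref{evaluate}, every finite value of $\nu$ has the form $n+q^\rho/(q^r-1)$, with $n\geq1$ and $0\leq\rho<r$. The smallest such number is $w_0$, and the next is $1+q/(q^r-1)$. The integrand defining $\nu(\beta)$ is at least $w_0$, and by \eqref{cancellation} it is larger on a nonempty open set. So $\nu(\beta)\geq1+q/(q^r-1)$.

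For the upper bound, fix a lift $\varphi\in XV[[X]]$ of $\beta$ and form $\overline\Delta$ with $n=1$. Modulo $X^{q^h}$, it agrees with the reduction of
\[ t^{-1}\bigl(\varphi\circ[\pi]_F-[\pi]_F\circ\varphi\bigr). \]
By \eqref{universal}, adding $1$ to $a_{g+1}$ changes $[\pi]_F$ modulo $t^2$ by $tP(X)$, where $P\in k[[X]]$ has lowest term $X^{q^{g+1}}$. This changes $\overline\Delta$ by $cP(X)-P(\beta(X))$ modulo $X^{q^h}$. The coefficient of $X^{q^{g+1}}$ therefore changes by
\[ c-c^{q^{g+1}}=c-c^q\neq0. \]
So this coefficient is nonzero on some line. On that line, Lemma \ref{obstruction} and Proposition \ref{evaluate} give $\nu(\beta)\leq1+q^{g+1}/(q^h-q^g)=1+q/(q^r-1)$.
\end{proof}

\begin{remark}\label{dependence}
Suppose that $d>1$, and let $A_d\subset\OO_D$ be the unramified extension of $A$ of degree $d$. Regard $\G$ as a formal $A_d$-module of height $h/d$, and take a transversal deformation $F$ of generic height $g/d$. As a formal $A$-module, $F$ is transversal of generic height $g$. Every unit $\gamma\in A_d\setminus A$ has $n_F(\gamma)=\infty$, whereas Theorem \ref{stabilizer} gives a line on which $\gamma$ lifts only to finite order. So the exceptional elements must be excluded from part (1) of Theorem \ref{thmC}.
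\end{remark}

\appendix
\section{Examples}\label{examples}

\noindent\textbf{Maximal orders.} For $\OO=\OO_K$ we have $c_j=q^{f\lceil j/f\rceil}$. If $l=fm+b$ with $0\leq b<f$, then $\nu_l=m+1+q^b/(q^f-1)$. The least $l$ with $\nu_l>n$ is $f(n-1)$. So $\End_n(F_{\OO_K})=\OO_K+\pi_K^{n-1}\OO_D$, in agreement with Gross's theorem.

\medskip
\noindent\textbf{Totally ramified fields.} Let $K$ be totally ramified, and let $\Sigma=\hgt(\OO\setminus\{0\})$, a numerical semigroup. Let $\epsilon(j)$ be the number of nonnegative integers less than $j$ which are not in $\Sigma$. Then $c_j=q^{j-\epsilon(j)}$, and Corollary \ref{f=1} becomes
\[ n_{F_\OO}(\gamma)=1+q^{\epsilon(1)}+q^{\epsilon(2)}+\dots+q^{\epsilon(l)}. \]
For $\OO=\ZZ_2[\sqrt[3]{4}]$ the semigroup is generated by $2$ and $3$, and the values are $1,2,4,6,8,\dots$.

\medskip
\noindent\textbf{The example of Section \ref{history}.} Let $K$ be the unramified cubic extension of $\mathbb{Q}_2$, and let $\OO=\ZZ_2+4\OO_K$. Corollary \ref{f=1} gives the following table.
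\[
\begin{array}{c|cccccccccccc}
l&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
c_l&1&2&2&2&4&4&4&32&32&32&256&256\\
2^l/c_l&1&1&2&4&4&8&16&4&8&16&4&8\\
\lceil\nu_l\rceil-1&1&2&4&8&12&20&36&40&48&64&68&76
\end{array}
\]
For $l=6,9,12,\dots$ we have $\OO+S^l\OO_D=\OO+S^{l+1}\OO_D$, so no endomorphism corresponds to those columns. Deleting them leaves the list \eqref{example}. From $l=4$ on, the increments repeat with period $3$. They add up to $28$ over each period, which is the ramification index $v(2)=[\OO_K^\times:\OO^\times]$.

\end{document}
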